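\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\pf}{\noindent {\bf PROOF.} \quad}
\newcommand{\qed}{$\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
\Large{Mahler Measure and Novikov--Shubin Invariants of Solvable Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Gamma$ be a finitely generated group that is polycyclic, or metabelian, or solvable and linear in characteristic zero. We prove that the Novikov--Shubin invariants of all matrices over $\dZ\Gamma$ are positive if and only if $\Gamma$ is virtually abelian. This decides, for each of these groups, the positivity conjecture of Lott and L\"uck \cite{LL}, and extends the counterexamples of Kotowski and Vir\'ag \cite{KV}. When $\Gamma$ is not virtually abelian, we find an element of $\dZ\Gamma$ with at most four terms whose second logarithmic Mahler measure is infinite.
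\end{abstract}

\section{Introduction}

A matrix $B$ over the integral group ring of a group $\Gamma$ acts on a sum of copies of $\ell^2(\Gamma)$. Its spectral density function and its Novikov--Shubin invariant are
\[ F_B(\lambda) := \tr 1_{[0,\lambda]}(|B|), \qquad
\alpha(B) := \liminf_{\lambda \to 0^+} \frac{\log (F_B(\lambda)-F_B(0))}{\log \lambda}, \]
where $|B|=(B^*B)^{1/2}$ and $\tr$ is the von Neumann trace. We put $\alpha(B)=\infty$ if $F_B$ is constant near $0$. A general reference is L\"uck's book \cite{Lu}. For $f \in \dZ\Gamma$ we also consider
\begin{equation}
m_k(f) := \int_{(0,\infty)} \log^k \lambda \; \dd F_f(\lambda).
\end{equation}
When $\Gamma=\dZ^d$, $m_1$ is the logarithmic Mahler measure $m$, and the $m_k$ are the higher Mahler measures of Kurokawa, Lal\'{\i}n and Ochiai \cite{KLO}. If $\alpha(f)>0$, then $F_f(\lambda)-F_f(0)=O(\lambda^\beta)$ for some $\beta>0$, and so every $m_k(f)$ is finite.

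The Novikov--Shubin invariants of a compact manifold are those of the boundary matrices of its universal cover. Lott and L\"uck \cite{LL} conjectured that they are positive and, when finite, rational. We will be concerned with positivity, which for a given group $\Gamma$ is the assertion that $\alpha(B)>0$ for every $B$.

The conjecture was proved for abelian groups by Lott \cite{Lo} (see also L\"uck \cite{Lu2}) and for free groups by Sauer \cite{Sa}. Later Grabowski \cite{G} constructed groups for which it fails. Kotowski and Vir\'ag \cite{KV} found counterexamples among familiar solvable groups, namely lamplighter groups and lattices in Sol. In their examples $F(\lambda)$ behaves like $1/\log^2 \lambda$, as it does for Dyson's disordered chain \cite{Dy}.

One would like to know where the dividing line lies. We show that in the classical families of solvable groups, the only positive cases are those that follow from Lott's theorem.

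\begin{thm}\label{main}
Let $\Gamma$ be a finitely generated group of one of the following types:
\begin{itemize}
\item[(a)] $\Gamma$ has an abelian normal subgroup with virtually polycyclic quotient (for instance, $\Gamma$ is metabelian or virtually polycyclic);
\item[(b)] $\Gamma$ is a virtually solvable subgroup of $GL_n(K)$, where $K$ is a field of characteristic zero.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Gamma$ is virtually abelian;
\item[(ii)] $\alpha(B)>0$ for every matrix $B$ over $\dZ\Gamma$;
\item[(iii)] $m_2(f)$ is finite for every $f \in \dZ\Gamma$.
\end{itemize}
\end{thm}

The elements that violate (iii) are explicit. In the torsion-free case we may always take $f=2t-2+a$, for suitable $a,t \in \Gamma$.

Such an element acts as a family of two-term difference operators, and its small singular values come from large oscillations of an ergodic sum. This principle goes back to Eggarter and Riedinger \cite{ER}, and it is the basis of \cite{KV}, where the sums are compared with Brownian motion. The dynamical systems that we meet need not even be ergodic. We replace that comparison by an inequality which involves only the variance of the sums, and the variance is easy to compute.

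The inequality is proved in section 2, and Theorem \ref{main} is deduced from it in section 3. Section 4 contains examples, including one in which the exact asymptotics of $F_f$ involve volumes of ideal hyperbolic tetrahedra. In section 5 we return to manifolds.

\section{A preliminary inequality}

Let $\tau$ be an invertible measure preserving transformation of a probability space $(X,\PP)$, and write $\EE$ for the integral over $X$. Let $p,q : X \to \dC$ be measurable, with $\frac13 \leq |p|,|q| \leq 3$. For $x \in X$ consider the operator on $\ell^2(\dZ)$ given by
\begin{equation}\label{eq:D}
(D_x\psi)(k) = p(\tau^k x)\,\psi(k+1) - q(\tau^k x)\,\psi(k),
\end{equation}
and put
\[ F(\lambda) := \EE \, \langle 1_{[0,\lambda]}(|D_x|)\,\delta_0,\delta_0 \rangle . \]

We will use the min--max principle in the following form (see \cite{Lu}, section 2.1). Let $(\Theta\psi)(k)=\psi(k+1)$. The bounded measurable families of operators with $B_{\tau x}=\Theta B_x \Theta^{-1}$ form a von Neumann algebra with the finite trace $\EE\langle B_x\delta_0,\delta_0\rangle$. By a family of subspaces we mean the range of a projection in this algebra, and its dimension is the trace of that projection. Then $F(\lambda)$ is the largest dimension of a family on which $\|D_x\psi\| \leq \lambda\|\psi\|$. If $\|D_x\psi\| \geq \lambda'\|\psi\|$ on a family of dimension $d$, then $F(\lambda) \leq 1-d$ for $\lambda<\lambda'$.

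We will also use the mass transport identity. If $w_x(j,k) \geq 0$ is measurable and $w_{\tau x}(j,k)=w_x(j+1,k+1)$, then $\EE\, w(i,k)=\EE\, w(i-k,0)$. Hence, for every $i$,
\begin{equation}\label{eq:transport}
\EE \sum_{k \in \dZ} w(i,k) = \EE \sum_{j \in \dZ} w(j,0).
\end{equation}

Let $\phi=\log|q/p|$, and define $S_k=S_k(x)$ for $k \in \dZ$ by
\[ S_0=0, \qquad S_{k+1}-S_k=\phi(\tau^k x). \]
The recurrence $D_xu=0$ has a unique solution with $u(0)=1$, and it satisfies $|u(k)|=\e^{S_k}$. We are going to cut $u$ into pieces, one around each high peak of $S$. Peaks are measured as in topography, or by the elder rule of persistent homology.

\begin{defi}
For a real number $y<S_k$, let $I(k,y)$ be the maximal interval of integers that contains $k$ and on which $S>y$. We say that $k$ dominates the level $y$ if $I(k,y)$ is finite and $k$ is the leftmost point at which $S$ attains its maximum on $I(k,y)$. The prominence $H_k \in [0,\infty]$ is the Lebesgue measure of the set of levels dominated by $k$.
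\end{defi}

If $k$ dominates $y$, then it dominates every $y'$ with $y<y'<S_k$. Thus the levels dominated by $k$ form an interval with endpoints $S_k-H_k$ and $S_k$.

\begin{lem}\label{peaks}
We have $F(0)=0$, and $F(5\e^{-T}) \geq \PP(H_0>T)$ for every $T>0$.
\end{lem}

\pf The kernel of $D_x$ is nonzero exactly on the invariant set $X_0$ where $u \in \ell^2(\dZ)$. Apply (\ref{eq:transport}) to $w(j,k)=|u(k)|^2/\|u\|^2$ on $X_0$, extended by zero. The left side is $\PP(X_0)$, while the right side is infinite unless $\PP(X_0)=0$. Hence $F(0)=0$.

For each $k$ with $H_k>T$, write $I_k=I(k,S_k-T)=[l,r]$ and $\psi_k=u \cdot 1_{I_k}$. Then $D_x\psi_k$ is supported on $\{l-1,r\}$. By the recurrence, its values at these two points are
\[ q(\tau^{l-1}x)\,u(l-1) \qquad \mbox{and} \qquad -p(\tau^r x)\,u(r+1). \]
Since $S_{l-1},S_{r+1} \leq S_k-T$ and $\|\psi_k\| \geq \e^{S_k}$, we get
\[ \|D_x\psi_k\| \leq 3\sqrt2\,\e^{S_k-T} \leq 5\e^{-T}\|\psi_k\|. \]

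Two of these intervals can neither meet nor be adjacent. Indeed, suppose that $I_k \cup I_{k'}$ is an interval and that $S_k \leq S_{k'}$. Then $S>S_k-T$ on $I_{k'}$, so $I_{k'} \subset I_k$. It follows that $S_{k'}=S_k$, then that $I_{k'}=I_k$, and finally that $k'=k$.

Therefore the $\psi_k$ have disjoint supports, and so do the $D_x\psi_k$. On the closed span of the $\psi_k$ we have $\|D_x\psi\| \leq 5\e^{-T}\|\psi\|$. By (\ref{eq:transport}), the dimension of this family of subspaces is
\[ \EE \sum_{k \,:\, H_k>T} \frac{|\psi_k(0)|^2}{\|\psi_k\|^2} = \PP(H_0>T). \]
\qed

The next lemma is a weak form of Atkinson's recurrence theorem \cite{A}. We include the proof because $\tau$ is not assumed to be ergodic.

\begin{lem}\label{rec}
Suppose that $S_n/n \to 0$ almost surely as $n \to \infty$. Then almost surely, for every $k$,
\[ \liminf_{n \to \infty} S_n \leq S_k \qquad \mbox{and} \qquad \liminf_{n \to -\infty} S_n \leq S_k. \]
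\end{lem}

\pf For $\delta>0$ let $E_\delta$ be the set where $S_n \geq \delta$ for all $n \geq 1$. Suppose that $\PP(E_\delta)>0$. By Birkhoff's theorem, for a set of $x$ of positive measure, the times $0 \leq k_1<k_2<\dots$ at which $\tau^kx \in E_\delta$ have positive density. But $S_{k_{i+1}} \geq S_{k_i}+\delta$, which contradicts $S_n/n \to 0$.

So almost surely, for all $k$ and all $\delta>0$, there is $k'>k$ with $S_{k'}<S_k+\delta$. Applying this repeatedly with $\delta/2,\delta/4,\dots$ gives the first assertion. The forward and backward Birkhoff limits of $\phi$ agree, so the second assertion follows by replacing $\tau$ with $\tau^{-1}$ and $S_n$ with $S_{-n}$.
\qed

\begin{prop}\label{prop}
Suppose that $S_n/n \to 0$ almost surely. Then for all $n \geq 1$ and $s>0$,
\begin{equation}\label{eq:prop}
\EE\, S_n^2 \leq s^2 + 2n\,\EE\,(H_0^2-s^2)_+ .
\end{equation}
\end{prop}

\pf Let $w^-(j,k)$ be the integral of $S_k-y$ over the levels $y<S_k-s$ that are dominated by $k$ and for which $j$ is the left endpoint of $I(k,y)$. Define $w^+(j,k)$ in the same way with the right endpoint. Both functions satisfy the hypothesis of (\ref{eq:transport}), and
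\begin{equation}\label{eq:total}
\sum_j w^\pm(j,0) = \frac12 (H_0^2-s^2)_+ .
\end{equation}
We claim that almost surely
\begin{equation}\label{eq:path}
\frac12(S_n^2-s^2) \leq \sum_{j=1}^{n}\sum_k w^-(j,k) + \sum_{j=0}^{n-1}\sum_k w^+(j,k).
\end{equation}
There is nothing to prove if $|S_n| \leq s$.

Case $S_n>s$. Let $0<y<S_n-s$. The interval $I(n,y)$ does not contain $0$, so its left endpoint lies in $[1,n]$. It is finite by Lemma \ref{rec}. The leftmost point $k$ where $S$ is maximal on it dominates $y$, and $S_k-y \geq S_n-y>s$. Hence the first double sum is at least
\[ \int_0^{S_n-s}(S_n-y)\,\dd y = \frac12(S_n^2-s^2). \]

Case $S_n<-s$. Let $S_n<y<-s$. Now $I(0,y)$ has its right endpoint in $[0,n-1]$, and it is finite by Lemma \ref{rec}. The point $k$ of this interval that dominates $y$ satisfies $S_k-y \geq -y>s$. Hence the second double sum is at least
\[ \int_{S_n}^{-s}(-y)\,\dd y = \frac12(S_n^2-s^2). \]

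This proves (\ref{eq:path}). By (\ref{eq:transport}) and (\ref{eq:total}), each of the $2n$ inner sums has expectation $\frac12\EE(H_0^2-s^2)_+$, and we obtain (\ref{eq:prop}).
\qed

\begin{cor}\label{criterion}
If $\frac1n\EE\,S_n^2$ converges to a limit $\sigma^2$ with $0<\sigma^2<\infty$, then
\[ \int_{(0,1)} \log^2\lambda \; \dd F(\lambda) = \infty. \]
\end{cor}

\pf The averages $S_n/n$ tend to $0$ in $L^2$, so their almost sure limit is $0$. Suppose that the integral is finite. Since $F(0)=0$, Lemma \ref{peaks} gives
\[ \EE\, H_0^2 = \int_0^\infty 2T\,\PP(H_0>T)\,\dd T \leq \int_0^\infty 2T\,F(5\e^{-T})\,\dd T < \infty. \]
Divide (\ref{eq:prop}) by $n$ and let $n \to \infty$. We find that $\sigma^2 \leq 2\,\EE(H_0^2-s^2)_+$ for every $s>0$. The right side tends to $0$ as $s \to \infty$, a contradiction.
\qed

\section{The main result}

We first isolate the configuration in $\Gamma$ to which section 2 applies.

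\begin{defi}
A pair $(a,t)$ of elements of a group will be called wandering if the conjugates $t^kat^{-k}$, $k \in \dZ$, are distinct and commute with each other.
\end{defi}

Note that the conjugates are distinct as soon as there are infinitely many of them.

\begin{thm}\label{wander}
Let $\Gamma$ be any group that contains a wandering pair. Then there is $f \in \dZ\Gamma$, with at most four terms, which is injective on $\ell^2(\Gamma)$ and satisfies $m_2(f)=\infty$. In particular, $\alpha(f)=0$.
\end{thm}

\pf Let $(a,t)$ be wandering, and let $A$ be the abelian group generated by the $t^kat^{-k}$. It is a cyclic module over the Noetherian ring $\dZ[t^{\pm1}]$. Its torsion subgroup $A'$ is therefore a finitely generated module, and has a finite exponent $e$.

If $A'$ is finite, we replace $a$ by $a^e$. The $e$th power map of $A$ has finite kernel and torsion-free image, so the new pair is wandering and the new $A$ is torsion-free. If $A'$ is infinite, then for some prime $\ell$ the $\ell$-torsion of $A$ is infinite. It is a finitely generated module over the principal ideal domain $\dF_\ell[t^{\pm1}]$, so it contains a free module of rank one, and we replace $a$ by a generator of that module. We are left with two cases.

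\begin{itemize}
\item Case 1: $A$ is torsion-free. We take $f=2t-(2-a)$.
\item Case 2: $A$ is the free $\dF_\ell[t^{\pm1}]$-module generated by $a$. We take $f=(2-b)t-(2-a)$, where $b=a \cdot tat^{-1}$.
\end{itemize}

No nontrivial power of $t$ commutes with $a$, so $\langle a,t\rangle = A \rtimes \dZ$. We use the usual decomposition of the regular representation of such a group (compare \cite{De}, \cite{KV}). Let $X$ be the dual group of $A$ with its Haar probability measure, and let $(\tau x)(g)=x(tgt^{-1})$. For $x \in X$, the formulas
\[ (\pi_x(g)\psi)(k)=(\tau^kx)(g)\,\psi(k) \quad (g \in A), \qquad \pi_x(t)=\Theta \]
define a unitary representation on $\ell^2(\dZ)$. By orthogonality of characters, $\EE\langle\pi_x(gt^k)\delta_0,\delta_0\rangle$ is $1$ if $gt^k=1$ and is $0$ otherwise, so it is the von Neumann trace. Moreover, $\pi_x(f)$ is the operator (\ref{eq:D}) with $q=2-x(a)$, and with $p=2$ in Case 1 and $p=2-x(b)$ in Case 2. Comparing the moments of $f^*f$ and $D_x^*D_x$, we conclude that $F_f=F$. In particular, $f$ is injective by Lemma \ref{peaks}.

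It remains to compute the variance. We have
\begin{equation}\label{eq:log}
\log\left|1-\frac{x(a)}{2}\right| = -\sum_{j \neq 0} \frac{x(a^j)}{2|j|\,2^{|j|}}.
\end{equation}
In Case 1, $\phi$ is this series. In Case 2, $\phi$ is this series minus the corresponding one for $b$, and the terms with $\ell \mid j$ cancel. Thus $\phi(x)=\sum_{g \neq 1} c_g\,x(g)$, with real and absolutely summable coefficients.

Every $g$ with $c_g \neq 0$ has an infinite orbit under conjugation by $t$. This is clear in Case 2. In Case 1, $t^ka^jt^{-k}=a^j$ with $j \neq 0$ implies $t^kat^{-k}=a$, since $A$ is torsion-free. Hence the correlations
\[ \rho_k := \EE\,(\phi \cdot \phi\circ\tau^k) = \sum_g c_g\,c_{t^kgt^{-k}} \]
satisfy $\sum_k|\rho_k| \leq (\sum_g|c_g|)^2<\infty$, and
\begin{equation}\label{eq:var}
\frac1n\,\EE\,S_n^2 = \sum_{|k|<n}\left(1-\frac{|k|}{n}\right)\rho_k \longrightarrow \sum_{k \in \dZ}\rho_k = \sum_{O}\Big(\sum_{g \in O}c_g\Big)^2,
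\end{equation}
where $O$ runs over the infinite orbits.

Consider the orbit of $a$. In Case 2 it contains no power of $b$, because $j(1+t)$ is never a power of $t$ in $\dF_\ell[t^{\pm1}]$. So in both cases its coefficients come from (\ref{eq:log}) alone. They are all $\leq 0$, and $c_a<0$. The limit in (\ref{eq:var}) is therefore positive, and Corollary \ref{criterion} gives $m_2(f)=\infty$.
\qed

Now we need to find wandering pairs.

\begin{lem}\label{groups}
Let $\Gamma$ be finitely generated, and let $N$ be a normal subgroup, either abelian or torsion-free nilpotent, such that $\Gamma/N$ is virtually polycyclic. If $\Gamma$ contains no wandering pair, then it is virtually abelian.
\end{lem}

\pf First, every torsion-free nilpotent subgroup of $\Gamma$ is abelian. Otherwise, take a noncentral element $a$ of its second center, and an element $t$ of the subgroup with $z=tat^{-1}a^{-1} \neq 1$. Then $z$ commutes with $a$ and $t$ and has infinite order. Since $t^kat^{-k}=z^ka$, the pair $(a,t)$ is wandering.

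In particular, $N$ is abelian and $\Gamma/N$ acts on it. As there are no wandering pairs, every cyclic subgroup of $\Gamma/N$ has finite orbits on $N$. A virtually polycyclic group is, as a set, a product $C_1 \cdots C_r$ of cyclic subgroups. Applying $C_r,\dots,C_1$ in turn, we see that $\Gamma/N$ itself has finite orbits on $N$. Since $\Gamma/N$ is finitely presented, $N$ is generated by finitely many orbits. Hence $N$ is finitely generated, and $\Gamma$ is virtually polycyclic.

By theorems of Hirsch and Mal'cev (see \cite{Se}), a virtually polycyclic group has a torsion-free polycyclic subgroup $\Gamma_1$ of finite index whose commutator subgroup $N_1$ is nilpotent. By what we have just seen, $N_1$ is abelian and its finitely many generators have finite conjugacy classes in $\Gamma_1$. So the centralizer $\Gamma_2$ of $N_1$ has finite index in $\Gamma_1$. The commutators of $\Gamma_2$ lie in $N_1$, so they are central in $\Gamma_2$. Thus $\Gamma_2$ is torsion-free nilpotent, and therefore abelian.
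\qed

\medskip
\noindent {\bf PROOF OF THEOREM \ref{main}.} \quad Suppose that $\Gamma$ contains $\dZ^d$ with finite index. Restriction turns $B$ into a matrix over $\dZ[\dZ^d]$ and multiplies $F_B$ by the index. Every matrix over $\dC[\dZ^d]$ satisfies $F(\lambda)-F(0)=O(\lambda^\beta)$ for some $\beta>0$ (\cite{Lo}, \cite{Lu2}). So (i) implies (ii). We saw in the introduction that (ii) implies (iii).

Assume (iii). By Theorem \ref{wander}, $\Gamma$ has no wandering pair. If $\Gamma$ is of type (a), Lemma \ref{groups} gives (i). If $\Gamma$ is of type (b), the Lie--Kolchin--Mal'cev theorem (see \cite{Se}) provides a subgroup $\Gamma_0$ of finite index that is triangular over $\overline{K}$. The unipotent elements of $\Gamma_0$ form a normal nilpotent subgroup $N$, which is torsion-free because $K$ has characteristic zero. The quotient $\Gamma_0/N$ is finitely generated and abelian, so Lemma \ref{groups} applies to $\Gamma_0$.
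\qed

\medskip
If we also allow quotients, we obtain a statement about all solvable groups.

\begin{cor}\label{quot}
A finitely generated virtually solvable group $\Gamma$ is virtually abelian if and only if $\alpha(B)>0$ for every quotient $Q$ of $\Gamma$ and every matrix $B$ over $\dZ Q$.
\end{cor}

\pf Quotients of virtually abelian groups are virtually abelian. Conversely, suppose that $\Gamma$ is not virtually abelian. Let $\Lambda$ be a solvable normal subgroup of finite index, with derived series $\Lambda=\Lambda^{(0)} \supset \Lambda^{(1)} \supset \dots$. Take the least $i$ such that $Q=\Gamma/\Lambda^{(i)}$ is not virtually abelian. Then $i \geq 1$, and the abelian normal subgroup $\Lambda^{(i-1)}/\Lambda^{(i)}$ shows that $Q$ is of type (a). By Theorem \ref{main}, positivity fails over $Q$.
\qed

\section{Some examples}

We begin with some groups in which a wandering pair can be seen at once.

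\begin{ex}
Consider the Baumslag--Solitar group $\langle a,t \mid tat^{-1}=a^n\rangle$, with $|n| \geq 2$.
\end{ex}
Here $A=\dZ[1/n]$ and $X$ is a solenoid. The element $2t-2+a$ has Novikov--Shubin invariant zero.

\begin{ex}
Consider $\dZ^d \rtimes_M \dZ$, where $M \in GL_d(\dZ)$ has infinite order.
\end{ex}
Let $t$ generate $\dZ$, and let $a$ be a basis vector with infinite orbit. Again $\alpha(2t-2+a)=0$. The lattices in Sol treated in \cite{KV} correspond to $d=2$ and $M$ hyperbolic. We need no condition on the eigenvalues of $M$.

Theorem \ref{wander} also applies to groups that are far from solvable. For instance, if a commutative ring $R$ has a unit $v$ of infinite order, then $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}v&0\\0&v^{-1}\end{smallmatrix}\right)$ form a wandering pair in $SL_2(R)$.

\medskip
In our last example we determine the exact behavior of $F_f$ near zero.

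\begin{ex}
Consider $f=2t-2+a$, where $z=tat^{-1}a^{-1}$ has infinite order and commutes with $a$ and $t$.
\end{ex}

Write $e(x)=\e^{2\pi\ii x}$ and $\phi_n(x)=\log|1-2^{-n}e(x)|$. The function $\phi_n$ has mean zero. It is positive on one arc of $\dR/\dZ$ and negative on the complementary arc, and both arcs are longer than $\frac13$. Let $W_n$ be its periodic primitive of mean zero. As in \cite{BRV} and \cite{La}, Jensen's formula identifies the increment of $W_n$ between the two zeros of $\phi_n$ with a Mahler measure in two variables:
\[ \mu_n := \max W_n-\min W_n = \int_0^1 \max(\phi_n,0)\,\dd x = m(1+y_1+2^{-n}y_2). \]
By the formula of Cassaigne and Maillot \cite{M},
\[ \pi\mu_n = V_n - n\gamma_n\log 2, \]
where $\gamma_n$ is the smallest angle of the triangle with sides $1$, $1$, $2^{-n}$, and $V_n$ is the volume of the ideal hyperbolic tetrahedron over this triangle.

\begin{prop}\label{heis}
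Let $\varphi$ denote Euler's function. In this example,
\begin{equation}
\lim_{\lambda \to 0^+} F_f(\lambda)\,\log^2\lambda = \frac{1}{\pi^2}\sum_{n=1}^\infty \frac{\varphi(n)}{n^3}\,(V_n-n\gamma_n\log2)^2 .
\end{equation}
\end{prop}

In particular, $\int|\log\lambda|^s\,\dd F_f$ is finite for $0<s<2$. So the exponent $2$ in Corollary \ref{criterion} cannot be lowered.

\medskip
\pf We have $X=(\dR/\dZ)^2$, $\tau(x,\theta)=(x+\theta,\theta)$ and $\phi=\phi_1(x)$. Thus $F_f=\int_0^1F_\theta\,\dd\theta$, where $F_\theta$ belongs to the rotation by $\theta$. We estimate $F_\theta(\e^{-T})$ for large $T$, with implied constants independent of $\theta$.

For a continuous real function $U$ on $\dR/\dZ$, put $U_k=U(x+k\theta)$ and
\[ (D_U\psi)(k)=\e^{U_k-U_{k+1}}\psi(k+1)-\psi(k). \]
Let $G_U$ be the spectral density function of this family. We have $G_0(\lambda) \leq \lambda$, since $D_0=\Theta-1$. Also $D_U=\e^{U-U'}D_{U'}\e^{U'-U}$, so the min--max principle gives
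\begin{equation}\label{eq:compare}
G_U(\lambda) \leq G_{U'}(\e^R\lambda), \qquad R=\max(U-U')-\min(U-U').
\end{equation}

Let $J=\lceil 20\log T\rceil$, and let $\|\cdot\|_{\dR/\dZ}$ be the distance to the nearest integer. We discard the $\theta$ with $\|j\theta\|_{\dR/\dZ}<2^{-j/2}$ for some $j>J$, and those within $T^{-3}$ of a rational with denominator at most $J$. They form a set of measure $O(T^{-3}\log^2T)$. For the remaining $\theta$ we take
\[ U(x)=\sum_{j \neq 0}\frac{c_j\,e(jx)}{e(j\theta)-1}, \qquad c_j=-\frac{1}{2|j|\,2^{|j|}}. \]
The terms with $|j|>J$ contribute $O(1)$. We have $\phi(x)=U(x+\theta)-U(x)$, so a diagonal unitary operator conjugates $|D_x|$ to the absolute value of $|q|\,D_U$. This does not change the diagonal entries of the spectral projections. As $1 \leq |q| \leq 3$,
\begin{equation}\label{eq:FG}
G_U(\lambda/3) \leq F_\theta(\lambda) \leq G_U(\lambda).
\end{equation}

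Suppose first that $\theta$ is not within $T^{-1/2}$ of any rational with denominator at most $J$. Then $U=O(T^{1/2})$, and (\ref{eq:compare}) with $U'=0$ gives $F_\theta(\e^{-T}) \leq \e^{-T/2}$.

The other $\theta$ lie in the disjoint arcs $\theta=\frac rn+\delta$, with $n \leq J$, $\gcd(r,n)=1$ and $|\delta| \leq T^{-1/2}$. If $|j| \leq J$ and $n \nmid j$, then $\|j\theta\|_{\dR/\dZ} \geq \frac1{2J}$, so these terms of $U$ contribute $O(J)$. If $|j| \leq J$ and $n \mid j$, then $(e(j\theta)-1)^{-1}=(2\pi\ii j\delta)^{-1}+O(1)$. Finally, $\sum_{l \neq 0}c_{nl}\,e(lx)=\phi_n(x)/n$ and $2^{-J}/|\delta|=O(1)$. Therefore
\[ U=U'+O(\log T), \qquad U'(x)=\frac{W_n(nx)}{n^2\delta}. \]
By (\ref{eq:compare}) and (\ref{eq:FG}), $F_\theta(\e^{-T})$ lies between two values $G_{U'}(\lambda)$ with $\lambda=\e^{-T+O(\log T)}$.

The oscillation of $U'$ is $h=\mu_n/(n^2|\delta|)$. The point $n(x+k\theta)$ moves around $\dR/\dZ$ in steps of size $n|\delta|=o(1)$, and $|U'_{k+1}-U'_k| \leq \log2$. So, for almost every $x$, the sequence $U'_k$ rises and falls once in each revolution. Its local maxima have density $n|\delta|$, and each has prominence at least $h-2\log 2$. Fix $0<\eta<1$. For $\lambda$ as above and large $T$, we have three estimates.

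\begin{itemize}
\item If $h \leq (1-\eta)T$, then $G_{U'}(\lambda) \leq \e^h\lambda \leq \e^{-\eta T/2}$, by (\ref{eq:compare}).
\item If $h \geq (1+\eta)T$, then $G_{U'}(\lambda) \geq n|\delta|$, by Lemma \ref{peaks}.
\item In all cases, $G_{U'}(\lambda) \leq n|\delta|$.
\end{itemize}

To prove the last one, consider the sequences $\psi$ that vanish at the local maxima. They form a family of dimension $1-n|\delta|$. If $k$ lies between consecutive local maxima $k_0<k_1$, then
\[ \psi(k)=\sum_{j=k_0}^{k-1}\e^{U'_k-U'_j}(D_{U'}\psi)(j) = -\sum_{j=k}^{k_1-1}\e^{U'_k-U'_j}(D_{U'}\psi)(j). \]
In one of these two sums all the exponentials are at most $1$. Since $k_1-k_0 \leq 2/(n|\delta|) \leq 2T^3$, the Cauchy--Schwarz inequality gives $\|\psi\| \leq 2T^3\|D_{U'}\psi\|$, and the min--max principle applies.

It remains to integrate over $\theta$. The condition $h \geq \kappa T$ means $|\delta| \leq \mu_n/(\kappa n^2T)$, and the integral of $n|\delta|$ over this range is $\mu_n^2/(\kappa^2n^3T^2)$. There are $\varphi(n)$ arcs for each $n$. Hence
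\[ \frac{1}{(1+\eta)^2}\sum_{n \leq J}\frac{\varphi(n)\mu_n^2}{n^3}-o(1) \;\leq\; T^2F_f(\e^{-T}) \;\leq\; \frac{1}{(1-\eta)^2}\sum_{n \leq J}\frac{\varphi(n)\mu_n^2}{n^3}+o(1). \]
The series converges, since $\mu_n \leq 2^{-n}$. Let $T \to \infty$ and then $\eta \to 0$.
\qed

\section{The case of manifolds}

The conjecture of \cite{LL} was stated for manifolds, and a standard construction translates Theorem \ref{main} into that setting.

\begin{cor}
Let $\Gamma$ be a finitely presented group of type (a) or (b). All closed manifolds with fundamental group $\Gamma$ have positive Novikov--Shubin invariants if and only if $\Gamma$ is virtually abelian.
\end{cor}

\pf One direction follows from (ii) in Theorem \ref{main}. Suppose that $\Gamma$ is not virtually abelian, and choose $f \in \dZ\Gamma$ with $\alpha(f)=0$. Take the wedge of $S^3$ with a finite presentation complex of $\Gamma$, and attach a $4$-cell along $f \cdot [S^3] \in \pi_3$. We obtain a finite complex $Y$ with fundamental group $\Gamma$, and the fourth boundary matrix of its universal cover is $f$.

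Replace $Y$ by a homotopy equivalent $4$-dimensional polyhedron in $\dR^{11}$, and let $M$ be the boundary of a smooth regular neighborhood. By general position, the projection $M \to Y$ is $6$-connected. A $d$-connected map of finite complexes preserves the Novikov--Shubin invariants in degrees less than $d$ (\cite{Lu}, Theorem 2.55). So $\pi_1(M)=\Gamma$, and the fourth Novikov--Shubin invariant of $M$ is zero.
\qed

\section{Final Remark}

We have not proved that Theorem \ref{main} holds for every finitely generated solvable group. In that generality we only have Corollary \ref{quot}. The difficulty is that the commuting conjugates found in a quotient may have no commuting lifts to $\Gamma$. Central extensions of metabelian groups by infinite torsion groups seem to be the first case in which a further idea is needed.

\end{document}
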